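\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\key}{key}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title{The Riemann zeta function as the dynamical zeta function of a spin chain and of an expanding map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Euler's product over the primes and Ruelle's product over the periodic orbits of a
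dynamical system have the same shape, and it has long been asked whether this is
more than a resemblance. For Selberg's zeta function and for varieties over finite
fields the underlying dynamics is known. At the start of their study of the
Kac-Baker spin chain, J.~Hilgert and D.~Mayer raised the possibility that every
known zeta function is a dynamical one (see \cite{HiMa01}). The test case is
Riemann's function $\zeta(s)$. Here one needs a chaotic system with one primitive
periodic orbit of period $\log p$ for each prime $p$, and no others. This is the
hypothetical ``Riemann dynamics'' of M.~Berry and J.~Keating, in which the orbit
belonging to $p$ should moreover be unstable with multiplier $p$ (see
\cite{Be86}, \cite{BeKe99}).

The existing constructions lie outside hyperbolic dynamics. The flow of A.~Connes
acts on a noncommutative space (see \cite{Co99}). The flows of C.~Deninger act on
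infinite dimensional spaces, and a prime corresponds to a whole packet of orbits
(see \cite{De18}). In the spin chain of A.~Knauf the function $\zeta$ enters
through the partition function and not through periodic orbits (see \cite{Kn93}).
To our knowledge no expanding or uniformly hyperbolic system with the periods
$\log p$ has been found. The difficulty is that the periods of such a system are
strongly correlated. If one of them is changed, then so are those of all the longer
orbits which pass nearby.

In this paper we show that such systems exist. \emph{There is an expanding $C^1$
map $F$ of the circle whose primitive periodic orbits $\gamma$ have as their
multipliers $F'(\gamma)=\prod_{x\in\gamma}F'(x)$ exactly the prime numbers, each
once.} Thus
\begin{equation}\label{main}
\zeta(s)=\prod_\gamma\bigl(1-F'(\gamma)^{-s}\bigr)^{-1}.
\end{equation}
In the same way $\zeta$ is the Ruelle zeta function of a one-dimensional lattice
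system with finitely many spin values and a rapidly decaying many-body interaction.
The only property of the primes which we use is the prime number theorem with its
classical error term. Hence the result holds for every sequence obeying this law
(Theorem \ref{real}). In particular it holds for the Dedekind zeta function of every
number field.

We also determine how regular the system can be, and the answer is given by the
zeros. Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta$. Let
$q_*$ be the infimum of all $q\ge1$ for which (\ref{main}) holds with a map whose
derivative is H\"older continuous and of finite $q$-variation. We prove in Theorem
\ref{riemann} that
\begin{equation}\label{qstar}
q_*=\frac1{1-\Theta}.
\end{equation}
\emph{So the Riemann hypothesis is equivalent to $q_*=2$}, which is the variation
exponent of Brownian paths. It also follows that no $C^2$ map satisfies
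(\ref{main}), and that a $C^{1+\alpha}$ map exists for some $\alpha>0$ if and only
if $\Theta<1$. The recent preprint \cite{OA26} proves $\Theta\le\frac78$. With this
input, which we use nowhere else, one obtains a $C^{1+\alpha}$ map, a spin chain
with exponentially decaying interaction, and for every $k$ a hyperbolic basic set of
a $C^k$ flow with the periods $\log p$. Our construction takes the primes as given.
It yields neither a selfadjoint operator nor a new zero-free region.

The proof starts from a deformation of the modular group. As in the work of
D.~Mayer \cite{Ma91} and of J.~Lewis and D.~Zagier \cite{LeZa01}, its transfer
operator is tied to a Laplacian, and this excludes unwanted poles in
$\Re s>\frac12$. At high frequencies we use transversality in the manner of
D.~Dolgopyat \cite{Do98} and M.~Tsujii \cite{Ts08}. After a small random
perturbation the system satisfies a prime orbit theorem with error exponent close
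to $\frac12$. (For generic expanding semiflows the exponent obtained in \cite{Ts15}
is at best $\frac34$.) We then move the periods to the numbers $\log p$ by changing
the potential in very small neighbourhoods of the periodic orbits. The main point is
that the prime orbit theorem holds uniformly under the side effects of all these
changes. For this we combine the cluster method of I.~Goulden and D.~Jackson
\cite{GoJa79} with a telescoping argument going back to D.~Ruelle \cite{Ru90} and
N.~Haydn \cite{Ha90}. The same expansion gives the lower bound in (\ref{qstar}),
which is a $q$-variation analogue of the continuation theorems in \cite{Ha90} and
\cite{BaKe90}. The resulting flexibility may be contrasted with the local rigidity
of the unmarked spectrum of certain smooth expanding maps (see \cite{DrKa25}).

\section{The Ruelle zeta function and its cluster expansion}

Let $\Omega=\{0,\dots,d-1\}^{\Z_+}$ with the shift $\tau$ and the lexicographic
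order, and let $\Per_m=\{\omega\mid\tau^m\omega=\omega\}$. We write $\bar0$ for the
letter $d-1$, and $[w]$ for the cylinder of a word $w$ of length $|w|$. For a
function $f$ on $\Omega$ let $S_mf=\sum_{i<m}f\circ\tau^i$, and let $\var_nf$ be the
largest oscillation of $f$ on a cylinder of length $n$. The function is H\"older if
$\var_nf$ decays exponentially. The $q$-variation of a function on an ordered set is
\[
\Var_qf=\sup_{\omega^0<\dots<\omega^k}
\Bigl(\sum_i|f(\omega^i)-f(\omega^{i-1})|^q\Bigr)^{1/q}.
\]
By an orbit $\gamma$ we always mean a primitive periodic orbit. Its period is
$|\gamma|$ and its length is $\ell_f(\gamma)=\sum_{\omega\in\gamma}f(\omega)$. The
Ruelle zeta function of a continuous potential $f>0$ is
\[
\zeta_f(s)=\exp\sum_{m\ge1}\frac1m\sum_{\omega\in\Per_m}e^{-sS_mf(\omega)}
=\prod_\gamma\bigl(1-e^{-s\ell_f(\gamma)}\bigr)^{-1}.
\]
In the language of \cite{HiMa01}, $f$ is the energy $U_1$ of the site $0$, and
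$\zeta_f(s)$ is $\zeta_R(1,s)$. Throughout, $s=\sigma+it$,
$\langle t\rangle=1+|t|$, and $c,C$ are positive constants which may change from
line to line.

Let $g_0,\dots,g_{d-1}$ be increasing contractions of $I=[0,1]$ whose images tile
$I$ from left to right. For $w=a_1\dots a_m$ put
$g_w=g_{a_1}\circ\dots\circ g_{a_m}$ and $I_w=g_wI$, and let $\pi:\Omega\to I$ be the
coding map. An \emph{expanding map} is a $C^1$ covering $F$ of $\R/\Z$ with $F'>1$.
The following passage from potentials to maps is standard.

\begin{Lemma}\label{circle}
Let $f>0$ be the lift under $\pi$ of a continuous function on $\R/\Z$. Suppose that
$\sum_n\var_nf<\infty$ and that $\zeta_f$ has abscissa of convergence $1$. Then there
is an expanding map $F$ of degree $d$ whose multipliers are the numbers
$e^{\ell_f(\gamma)}$, the orbits $0^\infty$ and $\bar0^\infty$ being counted as one.
If $f$ is H\"older, or of finite $q$-variation, then so is $F'$.
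\end{Lemma}

\begin{proof}
By the Schauder-Tychonoff theorem there are $r>0$ and a probability measure $\nu$
with $\nu(\tau E)=r\int_Ee^fd\nu$ for all Borel sets $E$ contained in a cylinder
$[a]$. Since the variations are summable,
$r^m\asymp\sum_{\Per_m}e^{-S_mf}$. The assumption on the abscissa therefore forces
$r=1$. Thus $e^{-C|w|}\le\nu[w]\le e^{-c|w|}$, and
$\Xi(x)=\nu(\pi^{-1}[0,x])$ is a homeomorphism of $I$. The circle map $F$ with
inverse branches $\Xi g_a\Xi^{-1}$ satisfies $F'\circ\Xi\circ\pi=e^f$. Two points at
distance less than $e^{-Cn}$ lie in equal or adjacent intervals $\Xi I_w$ with
$|w|=n$. This gives the H\"older property, and the rest is clear.
\end{proof}

Now let $W$ be a set of words of length at least $2$, let $f_*$ be a potential, and
for $v\in W$ let $f_v$ be a function on $[v]$. An \emph{occurrence} in
$\omega\in\Per_m$ is a pair $(i,v)\in\Z/m\Z\times W$ with $\tau^i\omega\in[v]$.
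Consider the partition functions
\begin{equation}\label{Zm}
Z_m(s)=\sum_{\omega\in\Per_m}
\exp\Bigl(-sS_mf_*(\omega)-s\sum_{(i,v)}f_v(\tau^i\omega)\Bigr).
\end{equation}
Put $\varphi_v=e^{-sf_v}-1$ and expand the product of the factors $1+\varphi_v$. Then
$Z_m$ becomes a sum over pairs $(\omega,\cO)$, where $\cO$ is a finite set of
occurrences. A residue mod $m$ is a \emph{cut} of $\cO$ if it is not among
$i+1,\dots,i+|v|-1$ for any $(i,v)\in\cO$. Let $Z_m^\circ$ be the contribution of
the pairs without a cut.

An occurrence in a finite word $w$ is required to lie entirely inside $w$. A
\emph{cluster} on $w$ is a set $\cO$ of such occurrences for which none of
$1,\dots,|w|-1$ is a cut. A single letter carries just the empty cluster. Define
\begin{equation}\label{Gw}
\begin{split}
G_w(\omega)&=e^{-sS_{|w|}f_*(w\omega)}\sum_{\text{clusters }\cO}\
\prod_{(i,v)\in\cO}\varphi_v(\tau^iw\omega),\\
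M_w\phi(\omega)&=G_w(\omega)\phi(w\omega).
\end{split}
\end{equation}

\begin{Lemma}\label{cluster}
Wherever the expanded series converges absolutely,
\[
\sum_m\frac{Z_m}m=\sum_m\frac{Z^\circ_m}m+\sum_{k\ge1}\frac1k\sum_{w_1,\dots,w_k}
(M_{w_k}\cdots M_{w_1}1)\bigl((w_1\dots w_k)^\infty\bigr).
\]
\end{Lemma}

\begin{proof}
The weight of $(\omega,\cO)$ is invariant under rotation. So the pairs with $k\ge1$
cuts have $m/k$ times the total weight of those among them which have a cut at $0$.
Cutting the latter into pieces gives a bijection with the sequences of $k$ words of
total length $m$, each equipped with a cluster.
\end{proof}

\section{A deformation of the modular group and its transfer operator}

We fix $\frac12<\sigma_0<\theta<1$. We also fix $\eta>0$ so small that
$\kappa=1-8\eta$ satisfies
\begin{equation}\label{kappa}
\kappa>\tfrac34,\qquad\kappa\sigma_0>\tfrac12 .
\end{equation}
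By \emph{the strip} we mean $\sigma_0\le\sigma\le2$. For $0<b<1$ put
\[
\mu=\frac{b(2+b)}{1+2b}<1,\qquad g_0(x)=\frac{\mu x}{1+bx},\qquad
g_{\bar0}(x)=1-g_0(1-x).
\]
These are contractions of $I$ with disjoint images, because $g_0(1)<\frac12$. In
this section all words consist of the letters $0,\bar0$. Let $\cC$ be the invariant
Cantor set and $\delta<1$ its dimension.

\begin{Lemma}\label{group}
\begin{enumerate}
\item[{\rm(i)}] One has $g_0=US$ and $g_{\bar0}=U^2S$, where $U$ is a M\"obius map of
order three and $Sx=\frac12-B/(x-\frac12)$ with $B>\frac14$.
\item[{\rm(ii)}] The group $\Gamma=\langle U,S\rangle$ is a convex cocompact Fuchsian
group with limit set $\cC\cup S\cC$. Its commutator subgroup $\Gamma'$ has index
six and is free of rank two.
\item[{\rm(iii)}] $\delta\to1$ as $b\to1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The two maps are given by the matrices
\[
H_0=\begin{pmatrix}\mu&0\\ b&1\end{pmatrix},\qquad
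H_{\bar0}=\begin{pmatrix}\mu-b&1+b-\mu\\ -b&1+b\end{pmatrix}.
\]
The matrices $H_0$, $H_{\bar0}$ and $S=H_0-H_{\bar0}$ all have determinant $\mu$.
Hence $U=H_{\bar0}H_0^{-1}$ has determinant and trace $1$. So $U^{-1}=1-U$ and
$S=U^{-1}H_0$. One reads off $B=\frac14+\frac{1-\mu}{2b}$.

(ii) The interval $SI$ is disjoint from $I$, and $U,U^2$ map it onto disjoint
subintervals of $I$. The ping-pong argument, applied to the half planes over these
intervals, shows that $\Gamma$ is discrete and isomorphic to $\Z/2\Z*\Z/3\Z$. This
gives the statement on $\Gamma'$. Every element of infinite order is conjugate to
some $g_w$ and hence hyperbolic. The set $\cC\cup S\cC$ is closed and invariant, and
hyperbolic fixed points are dense in it.

(iii) For $b=1$ the map $g_0^ig_{\bar0}^j$ reads $y\mapsto1/(i+1/(j+y))$ in the
coordinate $y=x/(1-x)$. So the subsystem with $1\le i,j\le k$ generates the continued
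fractions with digits at most $k$, whose dimension tends to $1$ as $k\to\infty$ (see
\cite{Ja28}). For fixed $k$ this dimension is the zero of a pressure function and
is continuous in $b\in(0,1]$.
\end{proof}

We fix $b$ with $\theta\delta>\sigma_0$. On the Sobolev space $H^1(I)$ we use the
norms
\[
\|\phi\|_t^2=\|\phi\|_{L^2}^2+\langle t\rangle^{-2}\|\phi'\|_{L^2}^2 .
\]
If $G$ is Lipschitz and $g:I\to I$ is smooth with $0<g'\le1$, a change of variables
gives
\begin{equation}\label{branch}
\|G\cdot\phi\circ g\|_t\le2\sup_I\bigl[(|G|+\langle t\rangle^{-1}|G'|)\,(g')^{-1/2}\bigr]
\,\|\phi\|_t .
\end{equation}
For a real function $u\in C^2(\R/\Z)$ consider the transfer operator
\[
\cL_{s,u}\phi=\sum_{a=0,\bar0}(g_a')^s\,e^{-su\circ g_a}\,\phi\circ g_a ,
\qquad\cL_s=\cL_{s,0}.
\]

\begin{Prop}\label{low}
For $\sigma>\frac12$ and $s\ne\delta$ the operator $1-\cL_s$ is invertible on
$H^1(I)$. For $s=\delta$ the number $1$ is an isolated, algebraically simple
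eigenvalue, and its derivative in $s$ is not zero.
\end{Prop}

\begin{proof}
The derivative of $\cL_s^m\phi$ is $\sum_{|w|=m}(g_w')^{s+1}\phi'\circ g_w$ plus a
term which is bounded on $L^2$ as an operator in $\phi$. By bounded distortion
$g_w'\asymp|I_w|$, so the $L^2$ norm of the sum is at most
\begin{equation}\label{LY}
C\sum_{|w|=m}|I_w|^{\sigma+1/2}\|\phi'\|_{L^2}\le C\mu^{m(\sigma-1/2)}\|\phi'\|_{L^2}.
\end{equation}
Hence the essential spectral radius of $\cL_s$ is less than $1$. The statement for
$s=\delta$ now follows from Bowen's formula and the Ruelle-Perron-Frobenius theorem
(see \cite{PaPo90}).

Suppose that $1-\cL_s$ is not invertible. Then there is a functional $\nu\ne0$ with
$\nu\circ\cL_s=\nu$, and iteration shows that it is supported on $\cC$. Let M\"obius
maps act on distributions on the projective line by
$g_*\nu(\phi)=\nu(|g'|^s\phi\circ g)$. Since $\nu=(US)_*\nu+(U^2S)_*\nu$, the nonzero
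distribution
\[
\tilde\nu=\nu+S_*\nu=(1+U_*+U_*^2)S_*\nu
\]
is $\Gamma$-invariant. Apply it to the $s$-th power of the Poisson kernel. The result
is a $\Gamma$-invariant eigenfunction of the hyperbolic Laplacian with eigenvalue
$s(1-s)$. It is not zero, because the Poisson transform is injective for $\sigma>0$
(see \cite{He84}, Introduction, \S4). In the disc model a fundamental polygon of
$\Gamma'$ stays away from the limit set. There the eigenfunction is
$O((1-|z|)^\sigma)$, and so it is square integrable. Therefore $s(1-s)$ is real,
which implies that $s$ is real and $s(1-s)<\frac14$.

By the main theorem of \cite{BMM17}, a complete hyperbolic surface of finite type
with Euler characteristic $\chi<0$ has at most $-\chi$ eigenvalues not exceeding
$\frac14$. The surface belonging to $\Gamma'$ has $\chi=-1$. So there is at most one
such $s$, and it is $\delta$.
\end{proof}

\begin{Prop}\label{high}
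There are $m$, $t_0$ and $\iota>0$ such that $\|\cL_{s,u}^m\|_t\le\frac12$ whenever
$s$ lies in the strip, $|t|\ge t_0$ and $\|u\|_{C^2}\le\iota$.
\end{Prop}

\begin{proof}
The constants $c,C$ in this proof do not depend on $m$. Write
$\cL^m_{s,u}\phi=\sum_{|w|=m}e^{-sP_w}\phi\circ g_w$. Let $w^*$ be the word $w$ read
backwards with $0$ and $\bar0$ exchanged. By Lemma \ref{group} we have
$g_w^{-1}=Sg_{w^*}S$. Hence $g_w$ and $g_{w^*}$ have the same multiplier, so that
$|I_{w^*}|\asymp|I_w|$, and the pole of $g_w$ is $Sg_{w^*}(\frac12)$. For $u=0$ this
gives
\[
P_w'(x)=\frac{2z_w}{B+(x-\frac12)z_w},\qquad z_w=g_{w^*}(\tfrac12)-\tfrac12 .
\]
Since $|(x-\frac12)z_w|\le\frac14<B$, we obtain $\|P_w'\|_{C^1}\le C$ and
\begin{equation}\label{trans}
|P_w'-P_v'|\ge c|z_w-z_v|,\qquad|P_w''-P_v''|\le C|z_w-z_v| .
\end{equation}
These estimates and $e^{-P_w}\asymp|I_w|$ persist for $\|u\|_{C^2}\le\iota$, if
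$\iota$ is small in terms of $m$. The intervals $I_{w^*}$ are disjoint, so bounded
distortion gives $|z_w-z_v|\ge c|I_w|$ for $v\ne w$.

The part of $(\cL^m_{s,u}\phi)'$ containing $\phi'$ is bounded by (\ref{LY}). The
remaining part divided by $\langle t\rangle$, and $\cL^m_{s,u}\phi$ itself, have the
form $\sum_w\phi_w$ with
\[
\phi_w=a_we^{-itP_w}\phi\circ g_w,\qquad\|a_w\|_{C^1}\le C|I_w|^\sigma .
\]
Put $x_w^2=\int_{I_w}(|\phi|^2+\langle t\rangle^{-2}|\phi'|^2)$, so that
$\sum x_w^2\le\|\phi\|_t^2$. Let $W_k$ consist of the words of length $m$ with
$2^{-k}<|I_w|\le2^{1-k}$. It is empty unless $cm\le k\le Cm$, and we take
$t_0\ge2^{Cm}$. For $w\in W_k$ we have
\[
\|\phi\circ g_w\|_{L^2}\le C2^{k/2}x_w,\qquad
\|(\phi\circ g_w)'\|_{L^2}\le C|t|2^{-k/2}x_w .
\]
Hence $\|\phi_w\|^2_{L^2}\le C2^{k-2k\sigma}x_w^2$. For distinct $w,v\in W_k$ the
amplitude of $\phi_w\overline{\phi_v}$ has $W^{1,1}$ norm at most
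$C|t|2^{-2k\sigma}x_wx_v$. One integration by parts, using (\ref{trans}), yields
\[
|\langle\phi_w,\phi_v\rangle|\le C2^{-2k\sigma}\frac{x_wx_v}{|z_w-z_v|}.
\]
The points $z_v$, $v\in W_k$, are $c2^{-k}$-separated, so
$\sum_{v\ne w}|z_w-z_v|^{-1}\le Ck2^k$. By Schur's test
\[
\Bigl\|\sum_{w\in W_k}\phi_w\Bigr\|_{L^2}\le C\sqrt k\,2^{-k(\sigma_0-1/2)}\|\phi\|_t .
\]
It remains to sum over $k\ge cm$ and to take $m$ large.
\end{proof}

We choose an open disc $D$ with centre $\delta$. We take it so small that its closure
lies in $\sigma_0/\theta<\sigma<1$, and that $\delta\ge(1-\eta)\beta$ for all real
$\beta\in D$. We also require that near $\overline D$ the eigenvalue of Proposition
\ref{low} stays simple and isolated, is a univalent function of $s$, and is the only
part of the spectrum near $1$.

\begin{Prop}\label{stable}
There are $\iota>0$ and $C$ with the following property. Let $\|u\|_{C^2}\le\iota$,
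and let $R(s)$ be a holomorphic family of operators with $\|R(s)\|_t\le\iota$ on the
strip. Then $1-\cL_{s,u}-R(s)$ is invertible on the strip except at exactly one point
$h_R$, which lies in the disc concentric with $D$ of half the radius. Outside $D$ the
inverse has norm $\|\cdot\|_t\le C$. For two such families,
$|h_R-h_{\tilde R}|\le C\sup_D\|R-\tilde R\|_t$.
\end{Prop}

\begin{proof}
For $|t|\ge t_0$ the inverse of $1-\cL_{s,u}$ is uniformly bounded by Proposition
\ref{high} and (\ref{branch}). On the remaining compact part of the strip outside $D$
the inverse of $1-\cL_s$ is bounded by Proposition \ref{low}, and
$\|\cL_{s,u}-\cL_s\|_t\le C\iota$. In both cases a Neumann series applies once $\iota$
is small. On $D$ the perturbed simple eigenvalue is holomorphic in $s$ and depends in a
Lipschitz way on the operator. Rouch\'e's theorem and Cauchy's estimates give the
statements about $h_R$.
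\end{proof}

\section{Perturbations along periodic orbits and the prime orbit theorem}
\label{pert}

Let $d\ge3$. We fill the gap between $I_0$ and $I_{\bar0}$ with the images of smooth
\emph{inner} branches $g_1,\dots,g_{d-2}$ satisfying $0<g_a'<1$ and
\[
g_1'(0)=g_{d-2}'(1)=e^{-J_0},\qquad\text{where }e^{-J_0}=g_0'(1)=g_{\bar0}'(0).
\]
Put $J(a\omega)=-\log g_a'(\pi\omega)$. We call $u$ \emph{small} if
$\|u\|_{C^2}\le\min(\iota,\eta\min J)$, with $\iota$ from Proposition \ref{stable}.
Let $f_0=J$ on $[0]\cup[\bar0]$ and $f_0=H$ elsewhere, and put $f_*=f_0+u\circ\pi$. By
(\ref{branch}) we can fix the constant $H\ge\max J$ so large that
\begin{equation}\label{inner}
\sum_{a=1}^{d-2}\bigl\|\phi\mapsto e^{-s(H+u\circ g_a)}\phi\circ g_a\bigr\|_t\le\iota/2
\end{equation}
on the strip, for all small $u$.

Let $K$ be a large integer. For $x\in I$ let $\Lambda_x$ be the tent function on $I$
which equals $1$ at $x$ and vanishes at those endpoints of $I$ which differ from $x$.
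For a point $\omega$ of least period $n$ put
\[
\chi_\omega(\omega')=\Lambda_{\pi\omega}(\pi\tau^{Kn}\omega')
\]
if $\omega'$ agrees with $\omega$ in the first $Kn$ letters, and
$\chi_\omega(\omega')=0$ otherwise. Different points of the same period give disjoint
supports. The Lipschitz constant of $\Lambda_{\pi\omega}$ is at most $e^{Cn}$, since
$\omega\notin[0^n]$ unless $\omega=0^\infty$, and likewise for $\bar0$. Let
$\chi_\gamma=\sum_{\omega\in\gamma}\chi_\omega$. The two jumps of $f_0$ on $I$ are
removed by subtracting
\[
V=(H-J_0)\bigl(1_{[1]}\cdot\chi_{0^\infty}\circ\tau
+1_{[d-2]}\cdot\chi_{\bar0^\infty}\circ\tau\bigr)\ge0 .
\]
For a finitely supported real family $\eps=(\eps_\gamma)$ we define
\[
f^\eps=f_*-V+f_0\sum_\gamma\eps_\gamma\chi_\gamma .
\]
Fix a constant $C_0\ge2$ and write $x^-=\max(-x,0)$. We call $\eps$
\emph{admissible} if
\begin{equation}\label{adm}
f_0-V-f_0\sum_\gamma\eps_\gamma^-\chi_\gamma\ge(1-7\eta)J,\qquad
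\sum_\gamma|\eps_\gamma|\chi_\gamma\le C_0 .
\end{equation}
The admissible families form a convex set which does not depend on $u$. \emph{From now
on constants may depend on the data fixed so far, but not on $K$ or $\eps$.} We write
$\eta_K$ for quantities which tend to $0$ as $K\to\infty$, uniformly in the other
variables.

The \emph{reduced length} of an orbit is its length without its own correction,
\[
\ell^\eps(\gamma)=\ell_{f^\eps}(\gamma)-\eps_\gamma\ell_{f_0}(\gamma).
\]
For admissible $\eps$ and small $u$ we have $\ell^\eps(\gamma)\asymp|\gamma|$. By the
theorem of Fine and Wilf \cite{FiWi65}, a word of length at least $n+n'$ with periods
$n$ and $n'$ has the period $\gcd(n,n')$. Hence
\begin{equation}\label{triang}
\ell^\eps(\gamma)\text{ depends only on the }\eps_{\gamma'}\text{ with }
|\gamma'|\le|\gamma|/(K-1).
\end{equation}

A \emph{run} of period $n$ is a word $v=av'a'$, with letters $a,a'$, such that $v'$ has
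least period $n$ and length at least $Kn$, while neither $av'$ nor $v'a'$ has period
$n$. Let $\gamma(v)$ be the orbit which $v'$ follows. We take for $W$ the set of all
runs, and on $[v]$ we put
\[
f_v=\eps_{\gamma(v)}\sum_{j=1}^{|v'|-Kn+1}(f_0\chi_{\gamma(v)})\circ\tau^j
\ -\ \begin{cases}V&\text{if }n=1,\\0&\text{if }n>1.\end{cases}
\]
Each visit of an orbit $\gamma$ to the support of $V$, or of $\chi_{\gamma'}$ with
$\gamma'\neq\gamma$, is accounted for by exactly one occurrence of a run. Runs with
$\gamma(v)=\gamma$ do not occur in $\gamma$. So the exponent in (\ref{Zm}) equals
$-s\frac m{|\gamma|}\ell^\eps(\gamma)$ for $\omega\in\gamma$, and
\[
Y(s):=-\sum_m\frac{Z_m'(s)}m
=\sum_\gamma\sum_{k\ge1}\ell^\eps(\gamma)e^{-sk\ell^\eps(\gamma)}.
\]

\begin{Lemma}\label{runs}
A word of length $m$ contains at most $\eta_Km$ occurrences of runs, and none if
$m<K$. At most $e^{\eta_Km}$ words of length $m$ are covered by occurrences of runs.
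The same holds for the points of $\Per_m$.
\end{Lemma}

\begin{proof}
A run $v$ of period $n$ occurring in a point of $\Per_m$ has $|v'|<m+n$ by the theorem
of Fine and Wilf. So $m\ge K$ and $|v|\le2m$. By the same theorem and by maximality,
the periodic parts of two different occurrences with periods in $[2^i,2^{i+1})$ overlap
in fewer than $2^{i+2}$ letters. Their starting points are thus at least $(K-4)2^i$
apart. Summing over $i$ we find at most $2m/(K-4)$ occurrences.

A minimal cover by occurrences has total length at most $2m$. The covered word is
determined by one starting point, the sequence of runs and their overlaps. For a run of
length $l$ together with its overlap there are at most $l^2d^{2+l/K}$ choices. Given
$\xi>0$, we have $\sum_{l\ge K}l^2d^{2+l/K}e^{-\xi l}\le\frac12$ for large $K$. Then
there are at most $me^{2\xi m}$ covered words. Since $m\ge K$, this proves the claim.
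\end{proof}

Let $h(\eps)$ be the abscissa of convergence of $\zeta_{f^\eps}$, that is, the zero of
the pressure of $-sf^\eps$.

\begin{Prop}\label{cont}
Let $K$ be large, $u$ small and $\eps$ admissible. Then $h(\eps)$ lies in the disc
concentric with $D$ of half the radius, and $Y(s)-(s-h(\eps))^{-1}$ extends
holomorphically to the strip, where it is bounded by $C\langle t\rangle$. Moreover
$Z_m(1)\le C$, and for admissible $\eps,\tilde\eps$
\begin{equation}\label{Lip}
|h(\eps)-h(\tilde\eps)|\le C\sum_{n\ge1}e^{-cKn}
\max_{|\gamma|=n}|\eps_\gamma-\tilde\eps_\gamma| .
\end{equation}
The constants do not depend on $u$.
\end{Prop}

\begin{proof}
The weight $G_w$ in (\ref{Gw}) is a Lipschitz function of $x=\pi\omega$. Let $m=|w|$.
We have $1+|\varphi_v|\le3e^{\sigma f_v^-}$. The sum of $f_v^-$ over the occurrences in
$w$ is at most $S_m(V+f_0\sum\eps^-_\gamma\chi_\gamma)(w\omega)$. So (\ref{adm}) and Lemma
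\ref{runs} give
\begin{equation}\label{Gbound}
|G_w(x)|\le e^{\eta_Km}g_w'(x)^{\kappa\sigma}\qquad(\tfrac12\le\sigma\le2),
\end{equation}
even if all terms of (\ref{Gw}) are replaced by their absolute values. As functions of
$x$, the $f_v$ occurring here have Lipschitz constants at most $Cme^{Cm/K}$. Also
$G_w=0$ unless $m=1$ or $m\ge K$. Therefore a derivative in $x$ multiplies the bound
(\ref{Gbound}) by at most $C\langle t\rangle e^{\eta_Km}$, and a derivative in $s$ by at
most $Ce^{\eta_Km}$. For $m>1$ only covered words contribute. Hence (\ref{kappa}),
(\ref{branch}) and Lemma \ref{runs} show that on the strip
\[
\sum_{|w|=m}\|M_w\|_t\le Ce^{-cm}\qquad(m\ge K).
\]
Together with (\ref{inner}) this shows that $\cM=\sum_wM_w$ has the form
$\cL_{s,u}+R(s)$ of Proposition \ref{stable}. Put $\cG=(1-\cM)^{-1}$. In the same way
$|Z_m^\circ|\le e^{-cm}$ for $\sigma\ge\frac12$, so the derivative of $\sum Z^\circ_m/m$
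is bounded on the strip.

We differentiate the last sum in Lemma \ref{cluster}. By cyclic symmetry the result is
\[
\sum_{\mathbf w}\psi_{\mathbf w}(x_{\mathbf w}),\qquad
\psi_{\mathbf w}=M_{w_k}\cdots M_{w_2}(\partial_sM_{w_1})1 .
\]
Here $\mathbf w=(w_1,\dots,w_k)$ runs over the sequences of letters and covered words,
and $x_{\mathbf w}$ is the fixed point of $g_w$ for $w=w_1\dots w_k$. By
(\ref{Gbound}),
\begin{equation}\label{psi}
\|\psi_{\mathbf w}\|_t\le C|w|e^{\eta_K|w|}|I_w|^{\kappa\sigma}.
\end{equation}
A word $w$ has at most $e^{\eta_K|w|}$ factorizations into pieces of length $1$ or at
least $K$, and $\sum_{|w|=m}|I_w|=1$. As $\kappa>\frac34$, all our series, including
$\cG=\sum_k\cM^k$, therefore converge absolutely for $\sigma$ near $2$.

Put $y_0=0$ and $y_i=g_{w_1\dots w_i}(0)$. We telescope $\psi_{\mathbf w}(x_{\mathbf w})$
along the points $y_0,\dots,y_k,x_{\mathbf w}$. In the $i$-th difference we sum first
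over all continuations of $(w_1,\dots,w_i)$. This gives
\begin{multline*}
\sum_{\mathbf w}\psi_{\mathbf w}(x_{\mathbf w})=(\cG\,\partial_s\cM\,1)(0)\\
+\sum_{\mathbf w}\bigl[(\cG\psi_{\mathbf w})(y_k)-(\cG\psi_{\mathbf w})(y_{k-1})
+\psi_{\mathbf w}(x_{\mathbf w})-\psi_{\mathbf w}(y_k)\bigr].
\end{multline*}
The three points in the bracket lie in $I_{w'}$, where $w'=w_1\dots w_{k-1}$. Further
$|\phi(x)-\phi(y)|\le\langle t\rangle|x-y|^{1/2}\|\phi\|_t$. By (\ref{psi}) the bracket is
at most
\[
C\langle t\rangle(1+\|\cG\|_t)\,|w|e^{\eta_K|w|}\,
|I_{w'}|^{\frac12+\kappa\sigma_0}|I_{w_k}|^{\kappa\sigma_0}.
\]
This is summable over $w_k$ by Lemma \ref{runs}, and over $(w_1,\dots,w_{k-1})$ because
$\frac12+\kappa\sigma_0>1$. Hence $Y$ extends holomorphically to the strip without the
point $h_R$, and $|Y|\le C\langle t\rangle$ outside $D$.

The zeta function of a positive H\"older potential has a simple pole at its abscissa of
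convergence (see \cite{PaPo90}, Chapters 5 and 6). Passing to reduced lengths changes
only finitely many Euler factors. So $Y$ has a simple pole with residue $1$ at $h(\eps)$.
We have $h(\eps)\le1/\kappa<2$, and thus $h(\eps)=h_R$ provided $h(\eps)>\sigma_0$. To
verify this, apply the above to the potentials $f_*+r(f^\eps-f_*)$, $0\le r\le1$, which
satisfy the same estimates. Their abscissa is continuous in $r$, and it lies in $D$
whenever it exceeds $\sigma_0$. For $r=0$ the orbits in the letters $0,\bar0$ show that
it is at least $\delta-C\iota$. This exceeds $\sigma_0$, as we may assume when choosing
$\iota$. So the abscissa lies in $D$ for all $r$.

The bound inside $D$ now follows from the maximum principle. Next,
$cZ_m(1)\le Y(1)\le C$. Finally, differentiating $G_w$ along the segment from $\eps$ to
$\tilde\eps$ gives, for $s\in D$,
\[
\|R-\tilde R\|_t\le C\sum_{m\ge K}e^{-cm}
\max_{|\gamma|\le m/K}|\eps_\gamma-\tilde\eps_\gamma| .
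\]
With Proposition \ref{stable} this proves (\ref{Lip}).
\end{proof}

The factor $\langle t\rangle$ in this bound is too large for a square root error term. At
high frequencies we remove it by choosing $u$ at random.

\begin{Lemma}\label{noise}
For every $0<\xi<1$ there are a small $u$ and constants $K_0,C$ such that
\[
|Z_m(s)|\le Ce^{\xi N}\qquad\text{for }m\le N,\quad\tfrac12\le\sigma\le1,\quad
e^{\xi N}\le|t|\le e^N,
\]
for all $N$, all $K\ge K_0$ and all admissible $\eps$.
\end{Lemma}

\begin{proof}
Let $0\le\psi\le1$ be smooth, equal to $1$ on $[0,1]$ and supported in $(-1,2)$. Let
$X_{n,j}$, $j\in\Z/2^n\Z$, be independent standard Gaussian variables, and put
\[
u=\sum_{n\ge n_1}u_n,\qquad u_n(x)=8^{-n}\sum_{j\in\Z}X_{n,j}\,\psi(2^nx-j).
\]
Let $\mathcal E$ be the event that $|X_{n,j}|\le n$ for all $n\ge n_1$ and all $j$. For
large $n_1$ it has positive probability, and on it $u$ and all $u-u_n$ are small.

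Let $N$ be large and $n=\lfloor\xi N/5\rfloor$, so that $|t|\ge2^{5n}$. Choose $n'\ge cn$
such that $|I_w|>4\cdot2^{-n}$ whenever $|w|=n'$. Let $k=\lceil e^{\xi'N}\rceil$, where
$\xi'>0$ is independent of $N$ and so small that
\[
6kN\le2^n,\qquad(2kN)^{\lceil N/n'\rceil}\le e^{\xi N}.
\]
Fix $m,s,K,\eps$. Condition on the variables of all levels other than $n$, assuming that
they satisfy the bounds in $\mathcal E$. Then
\[
Z_m(s)^k=\sum_{\boldsymbol\omega\in\Per_m^k}a_{\boldsymbol\omega}e^{-sX_{\boldsymbol\omega}},
\]
where $X_{\boldsymbol\omega}$ is the sum of $u_n$ over the $km$ points
$\pi\tau^i\omega^l$ of the tuple $\boldsymbol\omega=(\omega^1,\dots,\omega^k)$. We have
$|a_{\boldsymbol\omega}|\le1$. Proposition \ref{cont}, applied to $u-u_n$, gives
$\sum|a_{\boldsymbol\omega}|^2\le C^k$, because $2\sigma\ge1$. For
$X=X_{\boldsymbol\omega}$ and $X'=X_{\boldsymbol\omega'}$,
\[
\bigl|\mathbb E\,e^{-sX-\bar sX'}\bigr|
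=\exp\Bigl(\frac{\sigma^2}2\mathbb E(X+X')^2-\frac{t^2}2\mathbb E(X-X')^2\Bigr),
\]
and $\mathbb E(X+X')^2\le(6km8^{-n})^2\le1$.

Call two tuples close if every point of either one is within $2\cdot2^{-n}$ of a point
of the other, on the circle. If $\boldsymbol\omega'$ is close to a given
$\boldsymbol\omega$, then each block of $n'$ letters in $\boldsymbol\omega'$ is one of at
most $2km$ words. So there are at most $e^{\xi Nk}$ such $\boldsymbol\omega'$. If two
tuples are not close, then one of the bumps of $u_n$ equals $1$ at a point of one tuple
and vanishes on the other. In this case $\mathbb E(X-X')^2\ge2^{-6n}$. Hence
\[
\mathbb E|Z_m(s)|^{2k}\le2e^{\xi Nk}C^k+2d^{2mk}\exp(-2^{4n-1})\le(Ce^{\xi N})^k .
\]
By Markov's inequality, the probability that $\mathcal E$ holds and
$|Z_m(s)|>e^{\xi N}$ is at most $e^{-k}$.

All $K>N$ give the same $Z_m$. By (\ref{triang}), $Z_m$ depends on at most
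$2d^{2N/K_0}$ of the numbers $\eps_\gamma\in[-C_0,C_0]$. On $\mathcal E$ it is Lipschitz
in these numbers and in $s$, with constant $e^{CN}$. So, up to an error $1$, it suffices
to control $\exp(CNd^{2N/K_0})$ quadruples $(m,s,K,\eps)$. Take $K_0$ so large that
$d^{2/K_0}<e^{\xi'}$. Then the total failure probabilities are summable over $N$. By the
Borel-Cantelli lemma almost every $u$ in $\mathcal E$ has the required property.
\end{proof}

Define $\lambda_j^*>0$ by $\li(e^{\lambda_j^*})=j$.

\begin{Prop}\label{POT}
There are a small $u$ and constants $K_0,C$ such that for all $K\ge K_0$, all admissible
$\eps$ and all $j\ge1$, the $j$-th smallest of the numbers $h(\eps)\ell^\eps(\gamma)$
differs from $\lambda_j^*$ by at most $Cj^{\theta-1}$.
\end{Prop}

\begin{proof}
Write $h=h(\eps)$. Let $\Psi(T)$ be the sum of $\ell^\eps(\gamma)$ over the pairs
$(\gamma,k)$ with $k\ell^\eps(\gamma)\le T$. Choose $C_1\ge2$ such that, for $T\ge1$ and
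$N=\lceil C_1T\rceil$, the inequality $k|\gamma|>N$ implies $k\ell^\eps(\gamma)>T+2$. By
the choice of $D$ there are $\xi>0$ and $\theta'<\theta$ with
$\sigma_0+3C_1\xi\le\theta'\beta$ for all real $\beta\in D$. Take $u$ from Lemma
\ref{noise}.

Let $\psi_1,\psi_2$ be smooth, supported in $[-1,1]$ and of integral $1$. We assume that
$\psi_1\ge0$ and that the moments of $\psi_2$ of orders $1,\dots,L$ vanish, where
$\xi L>1+\log d$. Put $r_1=e^{-T}$, $r_2=e^{-2\xi N}$ and
$Q_i(s)=\int\psi_i(y)e^{-r_isy}dy$. These functions are bounded on the strip and decay
faster than any power of $r_i|t|$. By Laplace inversion,
\begin{multline*}
\int\Psi(T-r_1y)\psi_1(y)\,dy=\frac1{2\pi i}\int_{\sigma=2}YQ_1Q_2\,e^{sT}\frac{ds}s\\
+\frac1{2\pi i}\int_{\sigma=2}Y_NQ_1(1-Q_2)\,e^{sT}\frac{ds}s ,
\end{multline*}
where $Y_N=-\sum_{m\le N}Z_m'/m$. Indeed, the terms with $m>N$ contribute nothing to the
second integral, by the support conditions. We move both lines to $\sigma=\sigma_0$.

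By Proposition \ref{cont} the first integral gives the residue $e^{hT}/h+O(1)$ and a
remainder $O(e^{\sigma_0T}/r_2)$. In the second integral we have $|Y_N|\le Cd^N$
everywhere. The range $|t|\le2e^{\xi N}$ contributes $O(e^{\sigma_0T})$, since there
$|1-Q_2|\le Ce^{-\xi LN}$. So does the range $|t|\ge e^N/2$, by the decay of $Q_1$. In
between, Lemma \ref{noise} and Cauchy's estimate give $|Y_N|\le CNe^{\xi N}$, and the
contribution is $O(N^2e^{\xi N+\sigma_0T})$. Since $\Psi$ is monotone,
\[
\Psi(T)=e^{hT}/h+O(e^{\theta'hT}).
\]
The pairs with $k\ge2$ contribute $O(Te^{hT/2})$. Partial summation now gives
\[
\#\{\gamma\mid h\ell^\eps(\gamma)\le\log x\}=\li(x)+O(x^{\theta'}),
\]
uniformly in $K$ and $\eps$. The claim follows by inversion.
\end{proof}

\section{Spin chains and expanding maps with prescribed periods}

\begin{Thm}\label{real}
Let $1<p_1\le p_2\le\dots$ be real numbers such that, for some $c>0$ and $0<\rho\le1$,
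\[
\#\{j\mid p_j\le x\}=\li(x)+O\bigl(xe^{-c(\log x)^\rho}\bigr).
\]
Then for every sufficiently large $d$ the following hold.
\begin{enumerate}
\item[{\rm(1)}] There is a potential $f>0$ on the full shift over $d$ symbols, with
$\var_nf\le C\exp(-c'n^\rho)$ for some $c'>0$, whose orbit lengths, counted with
multiplicity, are the numbers $\log p_j$. Thus $\zeta_f(s)=\prod_j(1-p_j^{-s})^{-1}$.
\item[{\rm(2)}] There is an expanding map $F$ of degree $d$ whose multipliers, counted
with multiplicity, are the numbers $p_j$. If $\rho=1$, then $F'$ is H\"older continuous.
\end{enumerate}
Suppose that the error term is $O(x^{\theta_0})$ with $\frac12\le\theta_0<1$, and let
$q>1/(1-\theta_0)$. Then, for all $d$ beyond a bound depending also on $q$, the functions
$f$ and $F'$ can be chosen H\"older and of finite $q$-variation.
\end{Thm}

\begin{proof}
\emph{The data.} Take $\theta_0<\theta<1-1/q$ for the last statement, and
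$\theta=\frac34$ otherwise. Put $\lambda_j=\log p_j$ and
$\Delta_j=|\lambda_j-\lambda_j^*|+j^{\theta-1}$. Then
$\Delta_j\le C\exp(-c(\log j)^\rho)$, and $\Delta_j\le Cj^{\theta-1}$ in the case of the
last statement.

Let $\ell_1\le\ell_2\le\dots$ be the $J$-lengths of the orbits in the letters $0,\bar0$
other than the two fixed points. Their counting function has exponential growth rate
$\delta$ (see \cite{PaPo90}), so $\delta\ell_i\sim\log i\sim\lambda_i$. For all large $d$
we therefore have $\lambda_{d-1}\ge-\log\mu$ and
\begin{equation}\label{dlarge}
\lambda_{i+d-1}\ge(1-\eta)\delta\ell_i\qquad(i\ge1).
\end{equation}
We shall use (\ref{dlarge}) only with $\lambda_{i+d}$ on the left. We choose the inner
branches so that $J\le\lambda_1$ at their fixed points, and we define $f_0$ as in Section
\ref{pert}. The fixed points receive the indices $j(a^\infty)=a$ for $1\le a\le d-2$,
$j(0^\infty)=d-1$ and $j(\bar0^\infty)=d$. Then
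\begin{equation}\label{fix}
\lambda_{j(a^\infty)}\ge J(a^\infty)\quad\text{for every letter }a.
\end{equation}

The constant $C_0$ will be specified below in terms of $f_0$ and the $\lambda_j$ alone.
Take $u$ from Proposition \ref{POT}. Choose $c_2,C_2$ such that
$\beta\ell^\eps(\gamma)$ and $\beta\ell_{f_*}(\gamma)$ lie in
$[c_2|\gamma|,C_2|\gamma|]$ for all admissible $\eps$ and all $\beta\in[\frac12,1]$. Fix an
integer $A>C_2/c_2$. We shall next choose an integer $n_0$, and last of all $K>An_0$.

\smallskip
\emph{The induction.} Every correction changes $h(\eps)$ slightly, so we carry along a
scale parameter $\beta$. Once indices $j(\gamma)$ are assigned to the orbits with
$|\gamma|\le n$, the equations
\begin{equation}\label{epsdef}
\eps_\gamma\ell_{f_0}(\gamma)=\lambda_{j(\gamma)}/\beta-\ell^\eps(\gamma)
\end{equation}
determine functions $\eps_\gamma(\beta)$ for $|\gamma|\le n$ recursively, by
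(\ref{triang}). Let $\eps^n(\beta)$ be this family, extended by zero. We construct the
indices together with numbers $\beta_n$ and intervals
\[
D_n=\{\beta\in\R\mid|\beta-\beta_n|\le e^{-\sqrt K(n+1)}\}
\]
such that
\begin{equation}\label{ind}
D_n\subset D_{n-1},\qquad\eps^n(\beta)\text{ is admissible for }\beta\in D_{n-1},\qquad
h(\eps^n(\beta_n))=\beta_n .
\end{equation}
We start with $\eps^0=0$, whose admissibility is included in the verification below, and
with $\beta_0=h(0)$ and $D_{-1}=D_0$. For large $K$ we have $D_0\subset D$.

For an orbit $\gamma$ which is not a fixed point put
\[
\key(\gamma)=\beta_k\,\ell^{\eps^k(\beta_k)}(\gamma),\qquad k=\lfloor|\gamma|/A\rfloor .
\]
We order these orbits by increasing key, breaking ties by a fixed rule, and give the
$i$-th one the index $j(\gamma)=i+d$. Suppose that (\ref{ind}) holds up to $n-1$. Then the
keys are defined for all periods less than $An$. Any key defined later will be at least
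$c_2An>C_2n$. So the indices of the orbits of period $n$ are already determined. Since
the orbits of period less than $n/A$ come earlier,
\begin{equation}\label{jsize}
ce^{cn}\le j(\gamma)\le d^{An}\qquad(|\gamma|=n).
\end{equation}

\smallskip
\emph{The size of the corrections.} Let $e_k$ be the maximum of
$|\partial_\beta\eps_\gamma|$ over $|\gamma|=k$ and $\beta\in[\frac12,1]$. From
(\ref{epsdef}) and (\ref{jsize}) we get $e_k\le C+\sum_{l<k}e_l$, and so
\begin{equation}\label{deriv}
e_k\le C2^k\qquad(k\le n).
\end{equation}
Let $1<|\gamma'|<An$ and $k=\lfloor|\gamma'|/A\rfloor$. By (\ref{triang}) the reduced
length of $\gamma'$ is the same for $\eps^{n-1}(\beta)$ as for $\eps^k(\beta)$. For
$\beta\in D_{n-1}\subset D_k$ and large $K$, (\ref{deriv}) therefore gives
\begin{equation}\label{keyerr}
\bigl|\beta\ell^{\eps^{n-1}(\beta)}(\gamma')-\key(\gamma')\bigr|
\le C4^{|\gamma'|}e^{-\sqrt K|\gamma'|/A}\le d^{-A^2|\gamma'|}.
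\end{equation}
Now let $|\gamma|=n\ge2$ and $j=j(\gamma)$. We compare the keys with the numbers
$h(\eps)\ell^\eps(\gamma')$ for $\eps=\eps^{n-1}(\beta_{n-1})$. If $|\gamma'|<n/A$, both are
smaller than $\key(\gamma)$. If $|\gamma'|\ge An$, both are larger. In between they differ
by at most $1/j$, by (\ref{jsize}) and (\ref{keyerr}). So, up to an error $1/j$, the key
of $\gamma$ lies between the $(j-d)$-th and the $(j+1)$-th smallest of these numbers. By
Proposition \ref{POT}, $\key(\gamma)=\lambda^*_j+O(j^{\theta-1})$. With (\ref{epsdef}),
(\ref{jsize}) and (\ref{keyerr}) we obtain
\begin{equation}\label{size}
|\eps_\gamma(\beta)|\le C\Delta_{j(\gamma)}/n\le C\exp(-cn^\rho)
\qquad(|\gamma|=n,\ \beta\in D_{n-1}).
\end{equation}
These constants do not depend on $K$. We can thus fix $n_0$, independently of $K$, such
that the sum of the last bound over $n>n_0$ is at most $\eta\min J/\max f_0$.

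\smallskip
\emph{Admissibility.} By the choice of $n_0$ it suffices to verify (\ref{adm}) for the
orbits of period at most $\min(n,n_0)$, with $1-6\eta$ and $C_0-1$ in place of $1-7\eta$
and $C_0$. For large $K$ the supports of their $\chi_\gamma$ and of $V$ are pairwise
disjoint. Outside these supports we use $f_0\ge J$. On the support of $V$ we have
$f_0-V\ge J_0$ and $|J-J_0|\le\eta_K$. At a fixed point, (\ref{fix}) gives
$(1+\eps_\gamma)f_0=\lambda_{j(\gamma)}/\beta-u\circ\pi\ge(1-\eta)J$, and the support of
$\chi_\gamma$ shrinks to this point as $K\to\infty$.

Let $1<|\gamma|\le\min(n,n_0)$ and $j(\gamma)=i+d$. Orbits of period less than $A|\gamma|$
contain no runs, so their keys are $\beta_0\ell_{f_*}$ up to a factor $1\pm\eta_K$. Among
the $i$ orbits with $J$-lengths $\ell_1,\dots,\ell_i$ there is one, say $\gamma'$, which
does not precede $\gamma$. Whether or not $|\gamma'|<A|\gamma|$, it follows that
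\[
(1-\eta)\ell_{f_0}(\gamma)\le\ell_{f_*}(\gamma)\le(1+\eta)\ell_{f_*}(\gamma')
\le(1+\eta)^2\ell_i .
\]
By (\ref{dlarge}) and the choice of $D$ we have $\lambda_{i+d}/\beta\ge(1-\eta)^2\ell_i$.
Hence
\[
1+\eps_\gamma=\frac{\lambda_{i+d}/\beta-\ell_{u\circ\pi}(\gamma)}{\ell_{f_0}(\gamma)}
\ge(1-\eta)^5-\eta\ge1-6\eta .
\]
This proves the first inequality in (\ref{adm}). Every predecessor of $\gamma$ has
$f_*$-length at most $2\ell_{f_*}(\gamma)$. So $\lambda_{j(\gamma)}\le C|\gamma|$ and
$|\eps_\gamma|\le C$, with constants depending only on $f_0$ and the $\lambda_j$. The same
is clear for the fixed points. We take $C_0-1$ to be this bound.

\smallskip
\emph{The scale.} By (\ref{Lip}) and (\ref{deriv}), the map $\beta\mapsto h(\eps^n(\beta))$
has Lipschitz constant at most $\frac12$ on $D_{n-1}$ if $K$ is large. By (\ref{Lip}) it
moves $\beta_{n-1}$ by at most $Ce^{-cKn}$. Hence it has a fixed point $\beta_n$ within
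$2Ce^{-cKn}$ of $\beta_{n-1}$, and $D_n\subset D_{n-1}$. None of the conditions imposed on
$K$ depends on $n$, so the induction is complete.

\smallskip
\emph{The limit.} Now $K$ is fixed, and constants may depend on it. Let
$\beta=\lim\beta_n$ and
\[
f=\beta\Bigl(f_*-V+f_0\sum_{n\ge1}E_n\Bigr),\qquad
E_n=\sum_{|\gamma|=n}\eps_\gamma(\beta)\chi_\gamma .
\]
The series converges uniformly by (\ref{size}), and $f\ge\beta\kappa J>0$. By
(\ref{triang}) and (\ref{epsdef}) we have $\ell_f(\gamma)=\lambda_{j(\gamma)}$, and
$\gamma\mapsto j(\gamma)$ is a bijection onto the positive integers. For $m\ge Kn$ we have
$\var_mE_n\le Ce^{Cn-cm}$. We use this when $n$ is less than a small multiple of $m$, and
(\ref{size}) otherwise. This gives $\var_mf\le C\exp(-cm^\rho)$ and proves (1).

The function $E_n$ is a sum of tents on disjoint intervals. In the case of the last
statement, (\ref{jsize}) and (\ref{size}) therefore give
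\[
(\Var_qE_n)^q\le C\sum_{|\gamma|=n}n|\eps_\gamma|^q
\le C\sum_{j\ge ce^{cn}}j^{-q(1-\theta)}\le Ce^{-cn},
\]
because $q(1-\theta)>1$. Hence $\Var_qf<\infty$.

The functions $f_0-V$ and $f_0\chi_\gamma$ are lifts of continuous functions on $I$. So
is $f$, and its values at $0$ and $1$ are $\lambda_{d-1}$ and $\lambda_d$. To prove (2),
apply the construction to the sequence in which $p_{d-1}$ is repeated once. The shift of
index in (\ref{dlarge}) allows this with the same $d$. Then $f$ is continuous on the
circle, and Lemma \ref{circle} produces $F$ and removes the repetition.
\end{proof}

\begin{Ex}
By Landau's prime ideal theorem (see \cite{MoVa07}, Chapter 8), the norms of the prime
ideals of a number field satisfy the hypothesis with $\rho=\frac12$. So every Dedekind
zeta function is the zeta function of a spin chain and of an expanding map.
\end{Ex}

\section{Zeros of the Riemann zeta function}

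We now show that the bound on $q$ in Theorem \ref{real} cannot be improved for the
primes.

\begin{Prop}\label{converse}
Let $f>0$ be a H\"older potential on a full shift with $\Var_{q_0}f<\infty$, $q_0\ge1$,
and let the product $\zeta_f(s)$ converge for $\sigma>1$. Then $1/\zeta_f$ extends
holomorphically to $\sigma>1-1/q_0$.
\end{Prop}

\begin{proof}
Let $q>q_0$ and $\frac1q+\frac1{q'}=1$. Let $Q$ be a bounded open rectangle whose closure
lies in $\sigma>1/q'$ and which contains a real point $s_0>2\log d/\min f$. It suffices to
continue $1/\zeta_f$ to $Q$.

For a large integer $k$ put $f_*(\omega)=f(\omega_0\dots\omega_{k-1}0^\infty)$. Let $W$
consist of all words of length greater than $k$. For $v=v'a\in W$ let $f_v$ be the
constant $f(v0^\infty)-f(v'0^\infty)$. Then $f=f_*+\sum_vf_v1_{[v]}$, so that (\ref{Zm}) is
the partition function of $f$. For large $k$ the expansion of Lemma \ref{cluster}
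converges absolutely near $s_0$. We have $\sum_{|v|=l}|f_v|^{q_0}\le d(\Var_{q_0}f)^{q_0}$
and $|f_v|\le Ce^{-c|v|}$. Hence
\[
r_k:=\sum_{|v|>k}|v|^{2q}\sup_Q|\varphi_v|^q\longrightarrow0\qquad(k\to\infty).
\]
Put $a_w=\sup_{s\in Q}\sup_{[w]}e^{-\sigma S_{|w|}f_*}$. Since $q'\sigma>1$ on
$\overline Q$, the convergence of $\zeta_f$ and bounded distortion give
$\sum_{|w|=m}a_w^{q'}\le Ce^{-cm}$, uniformly in large $k$.

Consider the pairs $(w,\cO)$ consisting of a word of length $m\ge2$ and a cluster on it.
Given $w$, the cluster is determined by the pairs $(i,|v|)$. Conversely, the cluster
determines $w$. So H\"older's inequality gives
\begin{align*}
\sum_{w,\cO}a_w\prod_{\cO}|\varphi_v|
&\le\Bigl(\sum_{w,\cO}a_w^{q'}\prod_{\cO}|v|^{-2q'}\Bigr)^{1/q'}
\Bigl(\sum_{w,\cO}\prod_{\cO}|v|^{2q}|\varphi_v|^q\Bigr)^{1/q}\\
&\le\bigl(Ce^{-cm}e^{m/k}\bigr)^{1/q'}e^{mr_k/q}.
\end{align*}
For large $k$ this decays exponentially in $m$. The same bound holds for $Z_m^\circ$.
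Therefore $\sum Z_m^\circ/m$ is holomorphic on $Q$, and so is $\cM=\sum_wM_w$, regarded
as a matrix acting on the functions of the first $k$ letters. On this space an operator
$\phi\mapsto G\cdot\phi(w\,\cdot)$ has trace $G(w^\infty)$. Hence Lemma \ref{cluster} gives
\[
1/\zeta_f(s)=\det(1-\cM(s))\exp\Bigl(-\sum_mZ_m^\circ(s)/m\Bigr)
\]
near $s_0$. The right hand side is holomorphic on $Q$.
\end{proof}

Call an expanding map a \emph{Riemann map} if its multipliers are the primes, each once.

\begin{Thm}\label{riemann}
\begin{enumerate}
\item[{\rm(1)}] Riemann maps exist in every sufficiently large degree.
\item[{\rm(2)}] Let $q_*$ be the infimum of the $q\ge1$ for which there is a Riemann map
whose derivative is H\"older continuous and of finite $q$-variation, with
$\inf\emptyset=\infty$. Then $q_*=1/(1-\Theta)$. In particular the Riemann hypothesis
holds if and only if such a map exists for every $q>2$.
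\item[{\rm(3)}] A Riemann map of class $C^{1+\alpha}$ exists for some $\alpha>0$ if and
only if $\Theta<1$. Every such map has $\alpha\le1-\Theta\le\frac12$.
\end{enumerate}
Statements {\rm(1)} and {\rm(2)} hold also for positive potentials $f$ on full shifts with
$\zeta_f=\zeta$. In {\rm(1)} one can then achieve $\var_nf\le Ce^{-c\sqrt n}$.
\end{Thm}

\begin{proof}
The number of primes up to $x$ is $\li(x)+O(xe^{-c\sqrt{\log x}})$, and it is also
$\li(x)+O(x^\Theta\log x)$ (see \cite{MoVa07}). So Theorem \ref{real} gives (1) and
$q_*\le1/(1-\Theta)$.

Conversely, let $F$ be a Riemann map as in (2). Cut the circle at a fixed point and code
$F$ by a full shift. Then $f=\log F'\circ\pi$ is H\"older and of finite $q$-variation. The
function $\zeta_f$ differs from $\zeta$ by one Euler factor, which has neither zeros nor
poles in $\sigma>0$. By Proposition \ref{converse}, $\zeta$ has no zero in
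$\sigma>1-1/q$. This proves (2), and the case of potentials is the same. Statement (3)
follows, because an $\alpha$-H\"older function on the circle has finite
$1/\alpha$-variation.
\end{proof}

Theorem 1.1 of the preprint \cite{OA26} states that no Dirichlet $L$-function vanishes in
$\sigma>\frac78$. It thus gives $2\le q_*\le8$, and it supplies the hypothesis of our last
result.

\begin{Cor}
Suppose that $\Theta<1$. Then for every $k$ there is a $C^k$ flow on a compact manifold
with a locally maximal, transitive hyperbolic set whose primitive closed orbits have
exactly the periods $\log p$, each once.
\end{Cor}

\begin{proof}
Take a H\"older potential $f$ on $d$ symbols with $\zeta_f=\zeta$. Let $\Phi$ be a smooth
diffeomorphism of the sphere with a horseshoe $\mathcal H$ conjugate to the two-sided full
$d$-shift. The map $(z_1,\dots,z_N)\mapsto(z_2,\dots,z_N,\Phi z_1)$ has $\mathcal H^N$ as a
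locally maximal hyperbolic set. Interleaving the $N$ codes conjugates it again to the full
$d$-shift. The codes of two points at a small distance $r$ now agree in at least
$cN\log(1/r)$ places on either side, with $c$ independent of $N$. So for large $N$ we have
$|f(z)-f(z')|\le C\,\mathrm{dist}(z,z')^{k+2}$ on $\mathcal H^N$. By Whitney's extension
theorem, applied with vanishing derivatives, $f$ extends to a positive $C^{k+1}$ function.
The suspension flow with this roof function has the required properties.
\end{proof}

Two questions remain open. Our maps have large degree, and we do not know whether there is
a Riemann map of degree two. Also, the H\"older exponent which our construction gives is
small, so we do not know whether the bound $\alpha\le1-\Theta$ is sharp, as the bound for
the variation is.

\end{document}
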